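# A cycle recursion for Alexander polynomials and Fox's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alexander polynomial of a link is a generating function for Kauffman states, or equivalently for the dimers of a plane bipartite graph. Fox conjectured that for alternating links the absolute values $a_k$ of its coefficients are trapezoidal. We prove a recursion that expresses the Alexander polynomial of any special diagram, and of any weighted Eulerian digraph, as a sum over cycles. For special alternating links and Eulerian digraphs it gives a cancellation-free rule for the differences $a_k-a_{k-1}$. The same method shows that these differences weakly increase when a directed cycle is added. We also show that, for an arbitrary alternating link, each difference is a sum of middle differences of other alternating links. The unimodality assertion in Fox's conjecture is therefore equivalent to the middle inequality alone.

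## 1. Introduction

Kauffman's state sum [Ka] presents the Alexander polynomial $\Delta_L(t)$ as a dimer partition function [CDR]. Mészáros, Musiker, Sherman-Bennett and Vidinas [MMSV] refined it to the dimer face polynomial, which is an $F$-polynomial of a cluster algebra. For a connected alternating diagram $L$ the state sum has no cancellation, so the absolute values $a_0,\dots,a_d$ of the coefficients of $\Delta_L$ count dimers. They satisfy $a_k=a_{d-k}$. Fox [Fo] conjectured that they are **trapezoidal**:
$$a_0<\dots<a_j=\dots=a_{d-j}>\dots>a_d\qquad\text{for some } j .$$

Hafner, Mészáros and Vidinas [HMV] proved this for special alternating links using Lorentzian polynomials; see also [KMP]. Gao and Yuan treated the Murasugi–Stoimenow polynomial [MS] of every Eulerian digraph, using the $g$-theorem in [GY1] and mixed volumes in [GY2]. Other known cases include Murasugi sums of length at most two [AJK, MSV] and closed alternating 3-braids [Br]. The general case is open, and [Bo, CFHKT] describe recent approaches.

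We do not prove the general conjecture. Our subject is the structure of the **Fox differences**
$$g_k=a_k-a_{k-1}\qquad (0\le 2k\le d,\ \ a_{-1}=0).$$

We work with *networks*, which are digraphs $D$ whose real arc weights $c_e$ form a circulation. A network has a spanning tree polynomial $P_D(s)$. For the network of a special link diagram, this is $\Delta_L(-s^2)$ up to a power of $i$. Put
$$[m]=\frac{s^m-s^{-m}}{s-s^{-1}}\qquad(m\in\mathbb Z).$$
For a cycle $\gamma$ of the underlying graph, let $c_\gamma$ be the product of its weights. Let $m(\gamma)$ be the absolute difference between its numbers of forward and backward arcs.

**Theorem A.** *For every network $D$,*
$$\Big(\sum_e c_e\Big)P_D=\sum_\gamma c_\gamma\, m(\gamma)\,[m(\gamma)]\,P_{D/\gamma}.$$

This appears as Theorem 3.3. Every link has a special diagram, so the recursion applies to all links. The factor on the left is then the writhe.

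When the weights are positive, every term on the right is symmetric and unimodal. Iterating gives the following result, which appears as Theorem 4.2.

**Theorem B.** *For a connected network with positive weights, $P_D$ is an explicit positive combination of products $[m_1]\cdots[m_r]$, indexed by the ways of contracting $D$ to a point one cycle at a time. Each Fox difference is a positively weighted count of these contraction sequences together with Clebsch–Gordan walks.*

As a by-product we recover the trapezoidality theorems of [HMV, GY1] using only the matrix-tree theorem (Corollary 4.5). We do not recover the log-concavity proved in [HMV, GY2].

The next result, Theorem 5.2 in the text, compares different networks. Unimodality is its special case $c=0$.

**Theorem C.** *If $0\le c\le c'$ are circulations on a digraph, then $P_{c'}-P_c$ has nonnegative, symmetric and unimodal coefficients. Equivalently, $g_k(c)\le g_k(c')$ for all $k$.*

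Our last result, Theorem 6.2 and Corollary 6.3, concerns all alternating links. The **middle difference** $\mu(L)$ is $g_{d/2}$ if $d$ is even, and $0$ otherwise.

**Theorem D.** *For every connected alternating diagram, $g_k$ is the sum of the middle differences of at most $d+1-2k$ explicit connected alternating diagrams. Hence the coefficients $a_k$ are unimodal for all non-split alternating links if and only if $\mu(L)\ge0$ for all non-split alternating links.*

Several ideas come from elsewhere.

- Lemma 3.2 is a form of the classical expansion of the stationary current of a Markov chain over cycles [Sc].
- The weighting that makes this expansion positive was suggested by the attractor flow formulas for quiver moduli [AP, AB], applied to the polytopes of [GY1].
- Expansions in products of $q$-integers were used for totally positive vector configurations in [KMP], and for plane MOY graphs in [LW].
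- Lemma 4.4 and its use imitate McMullen's argument for $h$-vectors of polytopes [Mc].

Section 2 relates Kauffman states to networks. Sections 3 to 6 prove the four theorems in order.

## 2. Kauffman states and networks

In this section we fix notation and recall the state sum.

### 2.1. Symmetric unimodal polynomials

Every real Laurent polynomial with $f(s)=f(s^{-1})$ has a unique expansion
$$f=\sum_{m\ge1}\langle f\rangle_m\,[m].$$
We set $\langle f\rangle_0=0$. If $f=\sum_{k=0}^d a_ks^{d-2k}$, then
$$\langle f\rangle_{d+1-2k}=a_k-a_{k-1}\qquad(0\le 2k\le d).\tag{1}$$

Write $f\succeq0$ if $\langle f\rangle_m\geq 0$ for all $m$. By (1), this says that $(a_k)$ is nonnegative and unimodal.

For $a,b\ge1$ we have the Clebsch–Gordan identity
$$[a][b]=[a+b-1]+[a+b-3]+\dots+[\,|a-b|+1\,].\tag{2}$$
It follows that $f,h\succeq0$ implies $fh\succeq0$. It also follows that
$$\langle[\ell]f\rangle_1=\langle f\rangle_\ell\qquad(\ell\ge0).\tag{3}$$
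Note that $[0]=0$ and $[-m]=-[m]$.

### 2.2. Networks

**Definition 2.1.** A **network** $D$ is a finite loopless digraph, possibly with parallel arcs, with real weights $c_e$ such that the incoming and outgoing weights agree at each vertex. It is **positive** if it is connected and all $c_e>0$.

We write $W(D)=\sum_ec_e$, and $c_F=\prod_{e\in F}c_e$ for a set $F$ of arcs. If $F$ is an arc, a path or a cycle, then $D/F$ is obtained by identifying the vertices of $F$ and deleting the resulting loops. It is again a network, and it is positive if $D$ is.

Paths, cycles and trees are always taken in the underlying multigraph. Paths and cycles do not repeat vertices. Two arcs with the same pair of endpoints form a cycle.

**Definition 2.2.** Fix a root vertex. For a spanning tree $T$, let $\xi(T)$ be the number of arcs of $T$ pointing toward the root minus the number pointing away. Set
$$P_D(s)=\sum_T c_T\,s^{\xi(T)}.$$
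In particular, $P_D=1$ if $D$ has one vertex.

For unit weights this is the polynomial of [MS], centered at degree zero. The next lemma is known, and we include its short proof.

**Lemma 2.3.** *The polynomial $P_D$ does not depend on the root, and $P_D(s)=P_D(s^{-1})$.*

*Proof.* With $E_{uv}$ denoting matrix units, put
$$\Lambda(s)=\sum_{e:u\to v}c_e\big(s(E_{uu}-E_{uv})+s^{-1}(E_{vv}-E_{vu})\big).$$
By the directed matrix-tree theorem, $P_D$ is the principal cofactor of $\Lambda(s)$ at the root.

The row sums of $\Lambda(s)$ vanish. The column sum at a vertex is $s-s^{-1}$ times its outgoing weight minus its incoming weight, so the column sums vanish too. Hence all cofactors are equal.

The circulation condition also gives $\Lambda(s^{-1})=\Lambda(s)^{\mathsf T}$, which proves the symmetry. ∎

If $D$ has $d+1$ vertices, we write $P_D=\sum_k a_ks^{d-2k}$ and $g_k(D)=a_k-a_{k-1}$.

### 2.3. The state sum

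Let $L$ be a connected oriented link diagram. Choose a segment and call its two adjacent regions *absent*. A **state** places a marker in one corner at each crossing, so that the absent regions receive no marker and every other region receives exactly one. States are the dimers of the graph $G_{L,i}$ of [MMSV].

Draw a crossing of sign $\eta$ with both strands pointing upward. Give its top corner weight $t^{\eta/2}$, its bottom corner weight $-t^{-\eta/2}$, and its side corners weight $1$. Kauffman's theorem [Ka] says that the sum over states of the product of the marked weights is the symmetrized Alexander polynomial, up to sign. At $t^{1/2}=is$ the top and bottom weights become
$$i\eta\, s^{\eta}\qquad\text{and}\qquad i\eta\, s^{-\eta}.\tag{4}$$

Suppose first that $L$ is alternating. In one of the checkerboard colorings, the top and bottom corners are black exactly at the positive crossings. All states have the same number of markers in black regions. So the number of top or bottom markers at positive crossings, minus the number at negative crossings, is independent of the state. The factors $i\eta$ in (4) therefore have constant product. Dropping them gives
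$$P_L(s):=\sum_S s^{A(S)}=\sum_{k=0}^d a_ks^{d-2k}.\tag{5}$$
Here a top marker contributes $\eta$ to $A(S)$, a bottom marker contributes $-\eta$, and the $a_k$ are the absolute values of the coefficients of $\Delta_L$.

A diagram, alternating or not, is **special** if it can be checkerboard colored so that all top and bottom corners are black. Every link has such a diagram [BZ, Chapter 13]. We may assume it is connected and has no nugatory crossings.

The network $D_L$ of a special diagram has the black regions as vertices. A positive crossing gives an arc of weight $1$ from its top region to its bottom region. A negative crossing gives an arc of weight $-1$ in the opposite direction. Top and bottom corners alternate around each black region, so these weights form a circulation. Their sum is the writhe of $L$.

**Proposition 2.4.** *If $L$ is such a diagram with $d+1$ black regions, then $\Delta_L(-s^2)=\pm i^dP_{D_L}(s)$.*

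*Proof.* States correspond to spanning trees of $D_L$ rooted at the absent black region [Ka]. The marker in a black region lies at the first edge of its path to the root. By (4), this marker has weight $ic_es$ if the arc $e$ points toward the root, and $ic_es^{-1}$ otherwise. All other markers have weight $1$. ∎

In a special alternating diagram all crossings have the same sign. After taking the mirror image if necessary, $D_L$ is a positive network and $P_L=P_{D_L}$.

## 3. The cycle recursion

In this section we prove Theorem A. For a path $\pi$ traversed from $v$ to $u$, let $\xi(\pi)$ be its number of forward arcs minus its number of backward arcs.

**Lemma 3.1.** *For distinct vertices $u,v$ of a network $D$,*
$$P_D=\sum_{\pi:v\rightsquigarrow u}c_\pi\, s^{\xi(\pi)}P_{D/\pi}=\sum_{\pi:v\rightsquigarrow u}c_\pi\, s^{-\xi(\pi)}P_{D/\pi}.$$

*Proof.* Take $u$ as the root. Each spanning tree contains a unique path $\pi$ from $v$ to $u$. The trees containing $\pi$ correspond to the spanning trees of $D/\pi$. An arc outside $\pi$ points toward $u$ exactly when its image points toward the contracted vertex. This gives the first equality. The second follows on taking $v$ as the root, by Lemma 2.3. ∎

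**Lemma 3.2.** *For distinct vertices $u,v$ of a network $D$,*
$$P_D=\sum_{\pi:v\rightsquigarrow u}c_\pi\,[\xi(\pi)+1]\,P_{D/\pi}.\tag{6}$$

*Proof.* Multiply the first expression of Lemma 3.1 by $s$ and the second by $s^{-1}$. Subtract, and divide by $s-s^{-1}$. ∎

Choose a direction of traversal for each cycle $\gamma$. Let $\varepsilon_\gamma(e)$ be $1$, $-1$ or $0$ according as $e$ is a forward arc of $\gamma$, a backward arc, or not in $\gamma$. Put $\xi(\gamma)=\sum_e\varepsilon_\gamma(e)$, so that $m(\gamma)=|\xi(\gamma)|$.

**Theorem 3.3.** *For every arc $e$ of a network $D$,*
$$c_eP_D=\sum_\gamma c_\gamma\,\varepsilon_\gamma(e)\,[\xi(\gamma)]\,P_{D/\gamma}.\tag{7}$$
*Consequently,*
$$W(D)\,P_D=\sum_\gamma c_\gamma\,m(\gamma)\,[m(\gamma)]\,P_{D/\gamma}.\tag{8}$$

*Proof.* Let $e$ go from $u$ to $v$, and multiply (6) by $c_e$. The path consisting of $e$ itself has $\xi=-1$, so it contributes zero.

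The other paths $\pi$ from $v$ to $u$ correspond bijectively to the cycles $\gamma=\pi\cup e$ through $e$. Traversing $\gamma$ so that $e$ is forward, we have
$$\xi(\gamma)=\xi(\pi)+1,\qquad c_\gamma=c_ec_\pi,\qquad D/\gamma=D/\pi .$$
The product $\varepsilon_\gamma(e)[\xi(\gamma)]$ does not depend on the direction of traversal. This proves (7).

Summing (7) over $e$ gives (8), since $\xi[\xi]=|\xi|\,[\,|\xi|\,]$. ∎

Even for positive weights, (7) can have terms of both signs. After summation, each cycle has a coefficient with the same sign as its $q$-integer.

**Example 3.4.** Let $D$ be the union of the directed cycles $1\to2\to3\to1$ and $1\to2\to1$, with unit weights. This is the network of the knot $5_2$. It has two directed triangles, one triangle with $m=1$, two directed 2-cycles, and one 2-cycle with $m=0$. Thus
$$5P_D=2\cdot3[3]+[1]+2\cdot2[2]\cdot[2]=10[3]+5[1].$$
So $P_D=2s^2+3+2s^{-2}$, in agreement with $\Delta_{5_2}=2t-3+2t^{-1}$.

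## 4. A positive rule for Fox differences

Throughout this section, $D$ is a positive network with $d+1$ vertices.

**Definition 4.1.** A **contraction sequence** of $D$ is a list $\Gamma=(\gamma_1,\dots,\gamma_r)$ with the following properties, where $D_0=D$ and $D_j=D_{j-1}/\gamma_j$:

- $\gamma_j$ is a cycle of $D_{j-1}$ with $m_j:=m(\gamma_j)>0$;
- $D_r$ has one vertex.

Its weight is the positive number
$$\operatorname{wt}(\Gamma)=\prod_{j=1}^r\frac{m_j\,c_{\gamma_j}}{W(D_{j-1})}.$$
A **Clebsch–Gordan walk** for $\Gamma$ is a sequence $b_0=1,b_1,\dots,b_r$ with
$$b_j\in\{\,|b_{j-1}-m_j|+1,\ |b_{j-1}-m_j|+3,\ \dots,\ b_{j-1}+m_j-1\,\}.$$
We write $N_\ell(\Gamma)$ for the number of these walks with $b_r=\ell$.

**Theorem 4.2.** *We have*
$$P_D=\sum_\Gamma\operatorname{wt}(\Gamma)\,[m_1]\cdots[m_r]
\qquad\text{and}\qquad
g_k(D)=\sum_\Gamma\operatorname{wt}(\Gamma)\,N_{d+1-2k}(\Gamma).$$
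*In particular, $P_D\succeq0$.*

*Proof.* If $d=0$, the only contraction sequence is the empty one, and $P_D=1$. If $d>0$, then $W(D)>0$, and each $D/\gamma$ is a positive network with fewer vertices. The first formula follows from (8) by induction. Expanding each product from left to right by (2), and using (1), gives the second. ∎

By Proposition 2.4, this is a rule for the Fox differences of every special alternating link. Two further lemmas give the strict inequalities in the trapezoid.

**Lemma 4.3.** *For every arc $e$ and $0\le 2k\le d-1$, we have $g_k(D)\ge c_e\,g_k(D/e)$.*

*Proof.* Take the head of $e$ as the root. Then $P_D=c_esP_{D/e}+R$, where $R$ is the contribution of the trees avoiding $e$.

Let $D'$ be the positive network obtained by replacing $e$ with a directed path of $\ell\ge1$ arcs, each of weight $c_e$. A spanning tree of $D'$ contains all of these arcs or omits exactly one. Therefore
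$$P_{D'}=c_e^{\ell-1}\big(c_es^\ell P_{D/e}+[\ell]R\big)=c_e^{\ell-1}\big([\ell]P_D-c_e[\ell-1]P_{D/e}\big).$$
By Theorem 4.2, $\langle P_{D'}\rangle_1\ge0$. By (3), this reads $\langle P_D\rangle_\ell\ge c_e\langle P_{D/e}\rangle_{\ell-1}$. Take $\ell=d+1-2k$. ∎

**Lemma 4.4.** *For $k\ge0$ with $2(k+1)\le d$,*
$$\sum_ec_e\,g_k(D/e)=(k+1)\,g_{k+1}(D)+(d+1-k)\,g_k(D).$$

*Proof.* Let $H_D(x,y)=\sum_ka_kx^{d-k}y^k$. This is the tree sum in which an arc $e$ has weight $c_ex$ or $c_ey$ according as it points toward or away from the root. Contracting one arc of a tree preserves the directions of the others, so
$$(\partial_x+\partial_y)H_D=\sum_ec_eH_{D/e}.$$
The coefficient of $x^{d-1-k}y^k$ on the left is $(d-k)a_k+(k+1)a_{k+1}$. Subtracting the same expression for $k-1$ proves the lemma. ∎

**Corollary 4.5** ([HMV, GY1]). *The coefficient sequence of $P_D$ is trapezoidal. In particular, Fox's conjecture holds for special alternating links.*

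*Proof.* All $g_k(D)$ are nonnegative by Theorem 4.2. Suppose that $g_k(D)=0$ and $2(k+1)\le d$. Lemma 4.3 and Theorem 4.2 give $g_k(D/e)=0$ for every $e$. Lemma 4.4 then gives $g_{k+1}(D)=0$. Thus once a Fox difference vanishes, all later ones vanish. ∎

## 5. Monotonicity of Fox differences

In this section we prove Theorem C. We vary the weights on a fixed digraph and write $P_c$ for the polynomial of a circulation $c$.

Let $D$ be a positive network with weights $c$. Let $b\ge0$ be a circulation on a second set of arcs with the same vertex set. We call the arcs of $D$ *red* and those of $b$ *blue*. Define
$$Q_{D,b}=\frac{d}{d\lambda}P_{c+\lambda b}\Big|_{\lambda=0}.$$
Contracting a red cycle $\gamma$ gives a pair $(D/\gamma,\,b/\gamma)$ of the same kind.

**Proposition 5.1.** *We have*
$$W(D)\,Q_{D,b}=\sum_{\gamma\ \mathrm{red}}c_\gamma\, m(\gamma)[m(\gamma)]\,Q_{D/\gamma,\,b/\gamma}
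+\sum_{\substack{f:u\to v\\ \mathrm{blue}}}b_f\sum_{\substack{\pi:v\rightsquigarrow u\\ \mathrm{red}}}c_\pi\,\xi(\pi)\,[\xi(\pi)+1]\,P_{D/\pi}.\tag{9}$$
*Consequently, $Q_{D,b}\succeq0$.*

*Proof.* Apply (7) to the network with weights $c+\lambda b$, and sum over the red arcs only. The left side is $W(D)P_{c+\lambda b}$. On the right, a cycle $\gamma$ carries the factor $\sum_{e\text{ red}}\varepsilon_\gamma(e)$. We compare coefficients of $\lambda$.

- The red cycles give the first sum in (9).
- A cycle with exactly one blue arc $f:u\to v$ consists of $f$ and a red path $\pi$ from $v$ to $u$. Traverse it so that $f$ is forward. Its red factor is $\xi(\pi)$, and $\xi(\gamma)=\xi(\pi)+1$. These cycles give the second sum.
- A cycle with two or more blue arcs contributes a multiple of $\lambda^2$.

This proves (9).

For every integer $j$ we have $j\,[j+1]\succeq0$. Indeed, this is clear for $j\ge0$, the product vanishes for $j=-1$, and for $j\le-2$ it equals $|j|\,[\,|j|-1\,]$. Hence the second sum in (9) is $\succeq0$, by Theorem 4.2 and (2).

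If $D$ has one vertex, then $Q_{D,b}=0$. Otherwise $W(D)>0$, and $Q_{D,b}\succeq0$ follows from (9) by induction on the number of vertices. ∎

**Theorem 5.2.** *If $0\le c\le c'$ are circulations on a digraph, then $P_{c'}-P_c\succeq0$.*

*Proof.* If the support of $c'$ is not a connected spanning subgraph, both polynomials vanish.

Otherwise put $b=c'-c$. For $0<\lambda\le1$, the support of $c+\lambda b$ is a positive network. Splitting an arc into parallel arcs with the same total weight does not change the polynomial. We may therefore place $b$ on blue copies of the arcs, and Proposition 5.1 gives
$$\frac{d}{d\lambda}P_{c+\lambda b}\succeq0\qquad(0<\lambda\le 1).$$
Integrating the coefficient of each $[m]$ from $0$ to $1$ proves the theorem. ∎

**Example 5.3.** Let $D$ be a directed triangle and let $b$ be the reversed triangle, both with unit weights. The first sum in (9) vanishes. Each blue arc is closed by two red paths, with $\xi=1$ and $\xi=-2$. So
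$$3Q_{D,b}=3\big([2][2]+2[1]\big),\qquad Q_{D,b}=s^2+4+s^{-2}.$$

Theorem 5.2 and Lemma 4.3 together give monotonicity under both deletion and contraction.

**Corollary 5.4.** *Let $D$ be a connected Eulerian digraph with unit weights. Let $D'$ be obtained from $D$ by deleting the arcs of directed cycles and contracting arcs, in any order. If $D'$ has more than $2k$ vertices, then $g_k(D')\le g_k(D)$.*

*Proof.* If $D'$ is disconnected, then $P_{D'}=0$ and Theorem 4.2 applies. Otherwise every intermediate digraph is connected. Apply Theorem 5.2 at each deletion and Lemma 4.3 at each contraction. ∎

## 6. Applications to arbitrary alternating links

The subdivision used in Lemma 4.3 has a counterpart for every alternating diagram. In this section we use it to prove Theorem D. By (1) and (5), the middle difference is $\mu(L)=\langle P_L\rangle_1$.

Let $L$ be a connected alternating diagram, and let $e$ be a non-nugatory crossing, drawn with both strands pointing upward. For $\ell\ge1$, let $L(e,\ell)$ be obtained by replacing $e$ with a vertical column of $\ell$ crossings of the same sign as $e$. Let $L(e,0)$ be the oriented smoothing at $e$. All of these diagrams are connected and alternating.

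**Lemma 6.1.** *For $\ell\ge1$, we have $P_{L(e,\ell)}=[\ell]P_L-[\ell-1]P_{L(e,0)}$. Consequently,*
$$\langle P_L\rangle_\ell=\mu\big(L(e,\ell)\big)+\langle P_{L(e,0)}\rangle_{\ell-1}.\tag{10}$$

*Proof.* Sort the states of $L$ by the contribution of the marker at $e$ to $A(S)$, and write
$$P_L=sU+s^{-1}V+R.$$
The oriented smoothing merges the top and bottom regions at $e$, which are distinct. Erasing the marker at $e$ is a bijection from the states counted by $U$ or $V$ to the states of $L(e,0)$. Hence $P_{L(e,0)}=U+V$.

In $L(e,\ell)$, the $\ell-1$ new bigons take the markers of all but one crossing in the column. Suppose the exception is the $j$th crossing from the top. The crossings above it have bottom markers, and those below it have top markers. Its own marker lies in a side corner, or in the top corner if $j=1$, or in the bottom corner if $j=\ell$. Summing over these possibilities gives
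$$P_{L(e,\ell)}=s^\ell U+s^{-\ell}V+[\ell]R.$$
The first assertion follows from $s^{\pm\ell}=s^{\pm1}[\ell]-[\ell-1]$. Taking the coefficient of $[1]$ and using (3) gives (10). ∎

**Theorem 6.2.** *Let $L$ be a connected alternating diagram, let $0\le 2k\le d$, and put $\ell=d+1-2k$. Starting from $L_0=L$, choose a non-nugatory crossing $e_j$ of $L_j$ and set $L_{j+1}=L_j(e_j,0)$. Stop at $L_r$ when $r=\ell$ or when no non-nugatory crossing remains. Then*
$$g_k=\delta+\sum_{j=0}^{r-1}\mu\big(L_j(e_j,\ell-j)\big),$$
*where $\delta=1$ if $r=\ell-1$ and $\delta=0$ otherwise. In particular, $g_k$ is a sum of at most $\ell$ middle differences of connected alternating diagrams.*

*Proof.* Applying (10) repeatedly gives the formula with $\delta=\langle P_{L_r}\rangle_{\ell-r}$. If $r=\ell$, this is zero. If $r<\ell$, every crossing of $L_r$ is nugatory, so $L_r$ is a diagram of the unknot and $P_{L_r}=[1]$. This gives the stated value of $\delta$. The last assertion follows because the unknot has middle difference $1$. ∎

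**Corollary 6.3.** *The following statements are equivalent.*

1. *For every non-split alternating link, the sequence $a_0,\dots,a_d$ is unimodal.*
2. *For every non-split alternating link with $d$ even, $a_{d/2-1}\le a_{d/2}$.*

*If they hold, then $\langle P_L\rangle_\ell\ge\langle P_{L(e,0)}\rangle_{\ell-1}$ for every connected alternating diagram $L$, every non-nugatory crossing $e$ and every $\ell\ge1$.*

*Proof.* The non-split alternating links are exactly those with a connected alternating diagram. Statement 1 implies statement 2 by the symmetry of the coefficients. Statement 2 says that $\mu\ge0$ for all such diagrams, so Theorem 6.2 gives $g_k\ge0$ for all $k$. The last assertion follows from (10). ∎

**Remark 6.4.** Theorem 3.3 applies to a non-special alternating link once a special diagram of it is chosen. That diagram will in general have crossings of both signs. The factors $c_\gamma$ and the successive total weights can then be negative, so the positivity argument of Section 4 does not apply. The middle inequality in Corollary 6.3 remains open in this generality.
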